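# Hirzebruch's problem for Fano fourfolds of index two

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all smooth Fano fourfolds of Picard number one and index two that compactify ℂ⁴. They are those of genus 9 or 10, and those of genus 8 that contain a plane. This answers a question of Prokhorov and Zaidenberg; previously only genus 10 was known. We also determine, in every dimension, which deformation families of Mukai manifolds contain a compactification of affine space.

## 1. Introduction

A compact complex manifold X is a *compactification of ℂⁿ* if X∖D is biholomorphic to ℂⁿ for some closed analytic subset D. Hirzebruch [H, Problem 27] asked for all such X with b₂(X)=1. The projective ones are Fano.

For n=3, work of Peternell, Schneider, Furushima, Prokhorov and others shows that they are ℙ³, the quadric, the quintic del Pezzo threefold, and certain threefolds of genus 12; see [Fur]. For n=4, indices 5 and 4 give ℙ⁴ and the quadric. Prokhorov [P] showed that index 3 gives exactly the quintic del Pezzo fourfold.

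A *Mukai n-fold* is a smooth Fano variety with Pic X=ℤH and canonical class −(n−2)H. Its genus g is defined by Hⁿ=2g−2. For n≥4 one has 2≤g≤10. Prokhorov and Zaidenberg asked [PZ2, §6.3], [PZ3, §1]:

> Which Fano–Mukai fourfolds can serve as compactifications of ℂ⁴?

They proved that every Mukai fourfold of genus 10 contains 𝔸⁴ as a Zariski open subset [PZ3, Theorem 1.1]. These fourfolds are studied further in [Z]. For genus 7, 8 and 9, the known results give open cylinders Z×𝔸¹ or Z×𝔸² [PZ1, PZ2, HHT, HT]. In higher dimensions, known examples include the homogeneous Mukai manifolds and certain linear sections of the spinor tenfold of codimension at most three [FM].

We answer the question completely. Call a space *acyclic* if it has the rational cohomology of a point.

**Theorem A.** *For a Mukai fourfold X of genus g, the following are equivalent.*

- (a) *X contains 𝔸⁴ as a Zariski open subset.*
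- (b) *X is a compactification of ℂ⁴.*
- (c) *X∖D is acyclic for some D∈|H|.*
- (d) *Either g∈{9,10}, or g=8 and X contains a plane.*

The fourfolds of genus 8 containing a plane form a locus of codimension one in their family; see [PZ1, §4]. Together with [P], Theorem A gives the following.

**Corollary.** *The Fano fourfolds with b₂=1 and index at least two that compactify ℂ⁴ are exactly ℙ⁴, the quadric, the quintic del Pezzo fourfold, and the fourfolds in (d).*

**Theorem B.** *Let X be a Mukai n-fold of genus g, with n≥5.*

1. *If g≤6, then X∖D is not acyclic for any D∈|H|, and X is not a compactification of ℂⁿ.*
2. *If g≥8, or if g=7 and n≥7, then X contains 𝔸ⁿ as a Zariski open subset.*
3. *The same holds for a general sixfold of genus 7, and for some fivefolds of genus 7.*

Thus, for n≥4, a deformation family of Mukai n-folds contains a compactification of ℂⁿ if and only if g≥7 and (n,g)≠(4,7).

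We do not treat fourfolds of index one or classify the boundary divisors. For the two families in part 3 we do not determine exactly which members occur.

The constructions below are explicit. They were suggested by the use of planes, quadrics and cones in [PZ1, PZ2, PZ3]. The obstructions in genus 7 and 8 use incidence varieties to transfer the topology of X∖D to the dual projective space, as in homological projective duality. For g≤6 the obstruction is a vanishing cycle.

## 2. Preliminaries

We work over ℂ. Homology and cohomology have rational coefficients unless stated otherwise, and χ is the topological Euler characteristic.

We use the classification of Mukai n-folds for n≥4 ([Mu, Me]; see [BKM, Theorem 1.1 and the discussion following it]).

| g | X |
|---|---|
| 2 | {y²=f₆(x)} ⊂ ℙ(1ⁿ⁺¹,3) |
| 3 | a quartic in ℙⁿ⁺¹, or {q(x)=0, y²=f₄(x)} ⊂ ℙ(1ⁿ⁺²,2) with q a nondegenerate quadratic form |
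| 4, 5 | a complete intersection of type (2,3), respectively (2,2,2) |
| 6 | a quadric section of M⊂ℙⁿ⁺⁴, where M is a smooth transverse linear section of Gr(2,5), or the cone with point vertex over one |
| 7, 8, 9, 10 | a transverse linear section of M, where M is respectively the spinor tenfold, Gr(2,6), LG(3,6), or the adjoint fivefold of G₂ |

Every D∈|H| is reduced and irreducible. It is cut out by a linear form s. We write U=X∖D.

**Lemma 2.1.** *If X compactifies ℂⁿ, then the boundary D belongs to |H|. If D∈|H| and U is acyclic, then Hⁿ(X)→Hⁿ(D) is injective.*

*Proof.* The complement of a Stein Zariski open set has pure codimension one. Since H¹(ℂⁿ,ℤ)=H²(ℂⁿ,ℤ)=0, the components of D form a basis of H²(X,ℤ)=ℤH. The second assertion follows from Hⁿ_c(U)=0. ∎

**Lemma 2.2.** *Suppose a subvariety of 𝔸ᵃ×𝔸ᵇ is defined by c equations that are affine-linear in the second factor. If their linear parts are independent at every point of 𝔸ᵃ, then it is isomorphic to 𝔸ᵃ⁺ᵇ⁻ᶜ.*

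*Proof.* It is a torsor under a vector bundle on 𝔸ᵃ. The torsor is trivial because the base is affine. The bundle is trivial by the Quillen–Suslin theorem. ∎

For g≥7, let K be the vector space of linear forms defining X in M. Transversality means:

**(S)** *For 0≠k∈K, the hyperplane section {k=0}⊂M has no singular point on X.*

**Lemma 2.3.** *For g≥7,*

$$\chi(U)=\int_{k\in s+K}\chi\big(M\smallsetminus\{k=0\}\big)\,d\chi .$$

The integral is the sum of the values of the integrand, weighted by the Euler characteristics of its level sets.

*Proof.* Compute the Euler characteristic of {(x,k)∈M×(s+K) : k(x)≠0} using both projections. The fibre over x∉X is the complement of a hyperplane in an affine space, so it has χ=0. The fibre over x∈U is an affine space, and the fibre over x∈D is empty. ∎

## 3. Genus 9

**Proposition 3.1.** *Every Mukai n-fold of genus 9 with n≥4 contains 𝔸ⁿ.*

*Proof.* A big cell of LG(3,6) consists of the symmetric 3×3 matrices A=(a_ij), embedded by (1 : A : adj A : det A). This settles n=6.

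A linear form can be written as

$$k=c+\operatorname{tr}(BA)+\operatorname{tr}(C\operatorname{adj}A)+d\det A,$$

with B and C symmetric. In the chart A′=A⁻¹, centred at o=(0:0:0:1), it becomes

$$d+\operatorname{tr}(CA')+\operatorname{tr}(B\operatorname{adj}A')+c\det A'.$$

So k is singular at o exactly when d=0 and C=0. The quadratic form tr(adj A′) is nondegenerate. Hence some hyperplane section has an ordinary double point, and the dual variety of LG(3,6) is a hypersurface.

Let n=4, so that dim K=2. The line ℙ(K) meets the dual variety. By homogeneity, we may assume that K=⟨k₁,k₂⟩ with k₁ singular at o. By (S), k₂(o)≠0, so we may take its coefficient d to be 1.

A translation A↦A+A₀ extends to an automorphism of LG(3,6) fixing o, and it adds A₀ to the coefficient C of k₂. We may therefore assume

$$k_1=c_1+\operatorname{tr}(B_1A),\qquad k_2=c_2+\operatorname{tr}(B_2A)+\det A .$$

*The matrix B₁ is nondegenerate.* If B₁=0, then k₁ is singular along {rank A′≤1}. If B₁ is nonzero and degenerate, a translation and a congruence bring k₁ to the form tr(B₁A) with B₁=diag(b₁,b₂,0). In the chart A′ this is a quadratic form not involving a′₁₂, so it is singular along a line. In either case the singular locus of {k₁=0} has positive dimension. It then meets {k₂=0}, contradicting (S).

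The quadratic forms B₁ and B₂ on ℂ³ have a common nonzero isotropic vector. Take it as the first basis vector, and complete it to a Witt basis for B₁. After the corresponding congruence and a rescaling of k₂,

$$k_1=c_1+2a_{12}+a_{33},\qquad k_2=\det A+\ell(a_{12},a_{13},a_{22},a_{23},a_{33}),$$

where ℓ is affine-linear.

Put

$$N=\begin{pmatrix}a_{22}&a_{23}\\a_{23}&a_{33}\end{pmatrix},\qquad b=\binom{a_{12}}{a_{13}},\qquad s=\det N.$$

The set {s≠0}⊂LG(3,6) is another big cell, obtained by a symplectic exchange in the last two pairs of coordinates. In it, the Lagrangian given by A has the symmetric matrix

$$\begin{pmatrix}a_{11}-b^{T}N^{-1}b& b^{T}N^{-1}\\ N^{-1}b&-N^{-1}\end{pmatrix}.$$

Hence this cell is 𝔸⁶ with coordinates

$$t=\frac{\det A}{s},\qquad (x,y,z)=\frac{(a_{22},a_{23},a_{33})}{s},\qquad \binom pq=N^{-1}b .$$

They satisfy 1/s=xz−y², a₁₂/s=xp+yq and a₁₃/s=yp+zq. Therefore

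$$k_2/s=t+P(x,y,z,p,q),\qquad k_1/s=z+x(2p+c_1z)+y(2q-c_1y)$$

for some polynomial P.

Replace p and q by p′=2p+c₁z and q′=2q−c₁y. The two equations now express z and t as polynomials in x,y,p′,q′. Thus X∩{s≠0}≅𝔸⁴.

For n=5, choose o∉X and normalise the single equation in the same way as k₂. It then eliminates t. ∎

## 4. Genus 8

Let V=ℂ⁶, M=Gr(2,V) and K⊂Λ²V*. The hyperplane section defined by a skew form k is singular at W exactly when W⊂ker k. So (S) says that the kernel of a nonzero k∈K contains no W∈X.

Subscripts on subspaces of V denote dimensions. Every plane in M has the form Gr(2,V₃) or {W : V₁⊂W⊂V₄}.

### 4.1. Construction

**Proposition 4.1.** *A Mukai n-fold of genus 8 contains 𝔸ⁿ if n≥5, or if n=4 and it contains a plane.*

*Proof.* *Case 1: X⊃Gr(2,V₃).* Write V=V₃⊕⟨e₁,e₂,e₃⟩, and consider the big cell

$$W=\langle e_1+ae_3+u,\ e_2+be_3+v\rangle,\qquad a,b\in\mathbb C,\quad u,v\in V_3 .$$

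Every k∈K vanishes on V₃, so the equations of X are affine-linear in (u,v).

Suppose the linear part of some k≠0 vanishes at (a,b). Then k(V₃,V₅)=0, where V₅=V₃+⟨e₁+ae₃, e₂+be₃⟩. Hence dim(V₃∩ker k)≥2, contradicting (S). So Lemma 2.2 applies.

If n≥5, then dim K≤3 and we are always in Case 1. Indeed, a skew form is a section of Λ²𝒰* on Gr(3,6), where 𝒰 is the tautological bundle. Since c₃(Λ²𝒰*)³=σ₂,₁³=2, any three forms have a common isotropic V₃.

*Case 2: n=4 and X⊃{W : V₁⊂W⊂V₄}.* Write V₁=⟨w⟩. The map

$$K\to(V/V_4)^*,\qquad k\mapsto k(w,\cdot),$$

is surjective. Otherwise X would contain a linear ℙ³, which is impossible because Pic X=ℤH and H⁴=14. Let K₀ be its two-dimensional kernel.

Two skew forms on the three-dimensional space V₄/V₁ have a common two-dimensional isotropic subspace. So there is a V₃, isotropic for K₀, with V₁⊂V₃⊂V₄. Write V₃=V₁⊕E, V₄=V₃⊕⟨e₃⟩ and V=V₄⊕⟨e₁,e₂⟩. On the big cell

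$$W=\langle e_1+ae_3+u+\alpha w,\ e_2+be_3+v+\beta w\rangle,\qquad u,v\in E,$$

the equations of X are

$$k(e_1+ae_3+u,\ e_2+be_3+v)+\alpha k(w,e_2)-\beta k(w,e_1)=0 .$$

Two equations complementary to K₀ express α and β as polynomials in the other variables. The equations from K₀ do not involve α or β, and they are affine-linear in (u,v).

Suppose the linear part of a nonzero k∈K₀ vanishes at (a,b). Then again k(V₃,V₅)=0. So V₃∩ker k has dimension at least two, and it contains V₁. It therefore contains a W belonging to the given plane, contradicting (S). Lemma 2.2 gives 𝔸⁴. ∎

### 4.2. Obstruction

**Proposition 4.2.** *If X is a Mukai fourfold of genus 8 and U=X∖D is acyclic, then X contains a plane.*

*Proof.* Suppose X contains no plane. Put P=ℙ(K)≅ℙ³ and P′=ℙ(K⊕ℂs)≅ℙ⁴. Let Y⊂P and Y′⊂P′ be the zero schemes of the Pfaffian. We will show that Y′ is a cone whose vertex is a form of rank two, and that this produces a plane.

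**Step 1. The cubic surface Y is smooth.**

The space K contains no form k of rank two. Otherwise the three remaining equations would have a common zero on the fourfold Gr(2,ker k), contradicting (S).

At a form k of rank four, the differential of the Pfaffian is, up to a nonzero scalar, evaluation on N_k=ker k. By (S), N_k∉X for k∈Y. So Y is a smooth cubic surface.

It follows that Y′ is a cubic threefold with finitely many singular points, none of them on P. These are its forms of rank two and its forms of rank four with N_k∈D.

Let Y° be the smooth locus of Y′. Define a ℙ¹-bundle over Y° by

$$\Pi^\circ=\{(k,v): k\in Y^\circ,\ v\in\mathbb P(N_k)\},$$

and let Π be its restriction to Y. (The image of Π in ℙ(V) is the classical Palatini scroll.) Let h be the hyperplane class of ℙ(V).

**Step 2. Generators of H²(Π).**

For v∈ℙ(V), define σ_v : K→(V/v)* by k↦k(v,·). The set {W∈X : v⊂W} is a linear space of dimension dim ker σ_v. Since X contains no plane, this dimension is at most one. Hence Π→ℙ(V) is injective.

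Let X̃={(v,W) : v⊂W∈X}, which is a ℙ¹-bundle over X. The proper map X̃→ℙ(V) is bijective away from Π. The preimage of Π is

$$T=\{(k,v,W):(k,v)\in\Pi,\ v\subset W\in X\}.$$

Denote its projections by p:T→X and q:T→Π. The map q is a ℙ¹-bundle.

There is an exact Mayer–Vietoris sequence

$$H^4(\tilde X)\oplus H^4(\Pi)\to H^4(T)\to H^5(\mathbb P(V))=0 .$$

The map q_*:H⁴(T)→H²(Π) is onto and kills classes pulled back from Π. Also H⁴(X̃)=H⁴(X)⊕ℚ·hH, and q_*(hH)=h. Therefore

$$H^2(\Pi)=q_*p^*H^4(X)+\mathbb Qh. \tag{1}$$

**Step 3. Every class in H²(Π) extends to Π°.**

Put P°=P′∖Sing Y′ and

$$I^\circ=\{(W,k)\in M\times P^\circ: k|_W=0\}.$$

At a singular point of I° we would have W∈D and W⊂ker k, which forces k∈Sing Y′. So I° is smooth, of dimension 11. The scheme-theoretic preimage I⊂I° of P is a smooth divisor, by (S). It contains X×P with codimension three. Call this inclusion j.

Let z∈H⁴(X). By Lemma 2.1, its Poincaré dual is the image of a class z_D∈H₄(D). Since D×P°⊂I°, the Borel–Moore class z_D×[P°] defines

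$$\zeta\in H^{BM}_{12}(I^\circ)=H^{10}(I^\circ).$$

Restriction to I corresponds to cap product with the pullback of the Thom class of P⊂P°. This takes z_D×[P°] to z_D×[P]. Thus

$$\zeta|_I=j_*(z\times1).$$

Now put

$$B^\circ=\{(k,v,W):(k,v)\in\Pi^\circ,\ v\subset W\in M\}.$$

The projection b:B°→Π° is a ℙ⁴-bundle. Since v⊂ker k, there is also a map β:B°→I° given by (k,v,W)↦(W,k). Let B=b⁻¹(Π).

The scheme-theoretic preimage of X×P in B is cut out in each fibre ℙ(V/v) by the linear forms σ_v(K). These span a space of constant dimension three. The preimage is therefore T, which is smooth of codimension three in B. So β:B→I is transverse to j, and base change gives

$$(b_*\beta^*\zeta)|_\Pi=b_*\beta^*j_*(z\times1)=q_*p^*z .$$

By (1), H²(Π°)→H²(Π) is onto. Hence

$$b_4(Y')=\dim H_4^{BM}(Y^\circ)=b_2(Y^\circ)\ge b_2(Y)=7. \tag{2}$$

**Step 4. The threefold Y′ is a cone.**

By (2) and the Lefschetz theorem, Y′ is singular. Suppose it has a point of multiplicity two. Its equation is then x₀f₂+f₃=0, where f₂≠0 and f₃ are coprime forms in four other variables.

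The open set {f₂≠0}⊂Y′ is isomorphic to ℙ³∖{f₂=0}. This is homotopy equivalent to the real projective space of dimension rank(f₂)−1. So its H², and hence its Borel–Moore H₄, vanishes. The complementary closed set is the cone over the curve {f₂=f₃=0}, and it has at most six irreducible components. Thus b₄(Y′)≤6, contradicting (2).

So Y′ has a triple point k₀. It is the cone over Y with vertex k₀, and k₀ is its only singular point.

**Step 5. The vertex has rank two.**

For a form k of rank 2m we have χ(M∖{k=0})=m. To see this, put k in standard form. The diagonal torus preserving it fixes only the coordinate points of M, and exactly m of these satisfy k≠0.

Let r be the number of points of rank two on Y′. Since Y′∖Y is an affine cone, Lemma 2.3 gives

$$1=\chi(U)=3-\chi(Y'\smallsetminus Y)-r=2-r .$$

So r=1. Points of rank two are singular on Y′, and therefore k₀ has rank two.

Let V₄=ker k₀. The cone condition Pf(k+tk₀)=Pf(k) gives k∧k∧k₀=0 for all k∈K. Thus the image of K in Λ²V₄* is totally isotropic for the Plücker quadratic form. It lies in a three-dimensional isotropic subspace. The annihilator of that subspace defines a plane in Gr(2,V₄), and this plane lies in X. This is a contradiction. ∎

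## 5. Genus 7

We use the following standard facts about the spinor tenfold S⊂ℙ¹⁵; see [Ku].

- It has degree 12 and canonical bundle 𝒪(−8).
- A big cell consists of the skew 5×5 matrices A=(a_ij), embedded by all principal Pfaffians Pf_I(A), with |I|=0,2,4.
- The dual variety S^∨ has the same parametrisation in the dual coordinates. The group Spin₁₀ is transitive on S^∨, on its complement, and on the set of planes in S.
- The lines through a point of S sweep out a cone over Gr(2,5), which has degree five.

If k∈S^∨, then S∖{k=0} is a big cell, so its Euler characteristic is 1. If k∉S^∨, its Euler characteristic is 2. Indeed, we may take k=1+Pf₁₂₃₄. No root is trivial on the subtorus where these two weights agree. Its fixed points on S are therefore the sixteen coordinate points, and exactly two of them satisfy k≠0.

### 5.1. Fourfolds

**Proposition 5.1.** *If X is a Mukai fourfold of genus 7, then χ(X∖D)≠1 for every D∈|H|.*

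*Proof.* Here dim K=6. We first show that ℙ(K) meets S^∨ transversally. Otherwise some hyperplane contains both ℙ(K) and the tangent space of S^∨ at a point k∈ℙ(K). By biduality, this hyperplane is a point of X at which {k=0} is singular, contradicting (S). Hence Z=ℙ(K)∩S^∨ consists of twelve reduced points.

Let C=ℙ(K⊕ℂs)∩S^∨. Every component of C has positive dimension and meets the hyperplane section Z. So C is a generically reduced local complete intersection curve, and hence it is reduced. It has degree 12. It is connected by the Fulton–Hansen theorem, and ω_C=𝒪_C(1) by adjunction.

Lemma 2.3 gives

$$\chi(U)=2-\chi(C\smallsetminus Z)=14-\chi(C).$$

Suppose χ(U)=1. Then 13=1−b₁(C)+b₂(C), while b₂(C)≤12. So C is a union of twelve lines and b₁(C)=0. The incidence graph of its lines and singular points is a tree. In particular, some line contains exactly one singular point p₀ of C.

Near any singular point p, the curve C agrees with an affine cone of lines. Its dualising sheaf is invertible, so by the graded Nakayama lemma it has a homogeneous generator. On each branch this generator is a nonzero multiple of t^{−e_p}dt, where t is a linear coordinate vanishing at p. Homogeneity makes e_p the same on all branches, and e_p≥1 because p is singular. Hence, for every line ℓ⊂C,

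$$1=\deg\omega_C|_\ell=-2+\sum_{p\in\ell\cap\operatorname{Sing}C}e_p .$$

It follows that e_{p₀}=3. The same formula then shows that no line through p₀ contains another singular point. Since C is connected, all twelve lines pass through p₀.

Thus C is, as a set, the intersection of a linear space with the cone of lines on S^∨ through p₀. That cone has degree five. By the refined Bézout theorem [Ful, Example 8.4.2], the intersection has at most five components. This is a contradiction. ∎

### 5.2. Higher dimensions

**Proposition 5.2.** *Every Mukai n-fold of genus 7 with n≥7 contains 𝔸ⁿ. So do a general sixfold and some fivefolds of genus 7.*

*Proof.* Let x∈X be general. The lines through x are free, so they are parametrised by a smooth transverse linear section F_x of Gr(2,5), of dimension n−4.

*The case n≥7.* Move x to the coordinate point where only Pf₁₂₃₄ is nonzero. No k∈K then involves this Pfaffian. So, for fixed (a_i5), the equations of X are affine-linear in A₀=(a_ij)_{i,j≤4}.

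For fixed (a_i5), the closure of the A₀-space is a smooth six-dimensional quadric Q through x. It is a translate of the quadric (1 : A₀ : Pf A₀), and the coordinate 1 defines its tangent hyperplane at x.

Suppose the linear part of some nonzero k∈K vanishes at this value of (a_i5). Then k vanishes on all lines in Q through x, and these lines form a four-dimensional quadric. Imposing the other 9−n equations gives a subvariety of F_x of dimension at least n−5 and degree at most two. This is impossible: F_x has degree five and dimension n−4≥3, and its Picard group is generated by the hyperplane class. So Lemma 2.2 applies.

*Coordinates for n=5,6.* Put

$$w=a_{12},\quad u=(a_{13},a_{14},a_{15}),\quad v=(a_{23},a_{24},a_{25}),\quad z=(a_{45},a_{53},a_{34}).$$

Up to sign, the five quadratic Pfaffians are P₁=u·z, P₂=v·z and the three entries of R=wz−u×v. Let L be the 13-dimensional space of forms

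$$k=\lambda_1P_1+\lambda_2P_2+m_1\cdot u+m_2\cdot v+\alpha w+\nu\cdot z+c .$$

These are exactly the linear forms vanishing on the plane in S spanned by the three coordinate points belonging to R.

For fixed z, such a form is affine-linear in (u,v,w), with linear part (λ₁z+m₁, λ₂z+m₂, α). Call k *bad* if this linear part vanishes for some z. By Lemma 2.2, if K⊂L contains no nonzero bad form, then X contains 𝔸ⁿ.

*The case n=6.* The bad forms are parametrised by (λ₁,λ₂,z,ν,c). They therefore lie in a cone of dimension at most nine. A general four-dimensional K⊂L meets this cone only at zero.

Every smooth sixfold contains a plane, because the quintic del Pezzo surface F_x contains a line. So the map Spin₁₀×Gr(4,L)→Gr(4,16) is dominant. Hence a general sixfold contains 𝔸⁶.

*The case n=5.* Define a five-dimensional K⊂L, with parameters λ₁,λ₂,μ₁,μ₂,α, by

$$m_1=(0,\lambda_2,\mu_1),\quad m_2=-(\lambda_1,\mu_1,\mu_2),\quad \nu=(0,\alpha,\mu_2),\quad c=0 .$$

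Then

$$\lambda_2m_1-\lambda_1m_2=(\lambda_1^2,\ \lambda_2^2+\lambda_1\mu_1,\ \lambda_2\mu_1+\lambda_1\mu_2),$$

which vanishes only if λ₁=λ₂=0. A bad form in K therefore has λ₁=λ₂=0. It then has m₁=m₂=0 and α=0, so it is zero.

It remains to check smoothness. Let t be the homogeneous coordinate corresponding to 1. On S we have

$$z\times R=P_1v-P_2u,\qquad tR=wz-u\times v,\qquad tP_2=v\cdot z .$$

The same equations hold on S^∨. For k∈ℙ(K)∩S^∨ they read

$$\lambda_1m_2=\lambda_2m_1,\qquad \alpha\nu=m_1\times m_2,\qquad m_2\cdot\nu=0 .$$

The first gives λ₁=λ₂=0. The second becomes (0,α²,αμ₂)=(μ₁²,0,0), so α=μ₁=0. The third then gives μ₂=0.

Thus ℙ(K)∩S^∨ is empty, and (S) holds. So K defines a Mukai fivefold containing 𝔸⁵. ∎

## 6. Genus at most 6

**Proposition 6.1.** *If n≥4 and g≤6, then Hⁿ(X)→Hⁿ(D) is not injective for any D∈|H|.*

We deform X while keeping D fixed, until a node appears away from D.

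Write X={F=0}⊂M, where F has degree d and M has dimension n+1, as follows.

- For g=2, take M=ℙ(1ⁿ⁺¹,3) and d=6.
- For g=3, take M=ℙⁿ⁺¹ or M={q=0}⊂ℙ(1ⁿ⁺²,2), and d=4.
- For g=4, take M to be the quadric containing X, and d=3.
- For g=5, take M to be the intersection of two general quadrics containing X, and d=2. This M is smooth by Bertini's theorem and the smoothness of X.
- For g=6, take M as in §2, and d=2.

Let 𝒱_j be the space of forms of degree j on M. Let 𝒮⊂𝒱_d be the Zariski open set of forms defining smooth divisors disjoint from Sing M. It contains F.

Put M°=M_smooth∩{s≠0}. Dividing by powers of s, we regard forms as functions on M°. In every case, 𝒱_d contains all polynomials of degree at most two in the ambient affine coordinates. A *node* means an ordinary double point.

**Lemma 6.2.** *There is G₀∈𝒱_{d−1} such that F+sG₀ has a node at a point of M°.*

*Proof.* Suppose d≥3. In the unweighted cases, G₀ can have any 2-jet at a chosen point, which proves the claim. In the weighted cases F=y²−f(x). Choose G₀=G₀(x) so that f−sG₀ has a node on the base of the double cover, away from {s=0}. Then F+sG₀ has a node at the point above it.

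Now suppose d=2. We first find a linear space Λ⊂M, a point x∈Λ∩M° and a linear form λ with two properties:

- (i) λ is singular at x, and the kernel of its Hessian is T_xΛ;
- (ii) the restriction of F/s² to the affine space Λ∖{s=0} has nondegenerate quadratic part.

For g=5, take Λ={x}. The dual variety of a smooth nonlinear complete intersection is a hypersurface [E]. So a general tangent hyperplane has a node at a general point, and (i) holds. Condition (ii) is vacuous.

For g=6, let γ be the map from M to Gr(2,5), defined away from the vertex if there is one. Choose a general plane Gr(2,V₃)⊂Gr(2,5), and let Λ be the closure of its preimage. By Kleiman's transversality theorem, γ is transverse to this plane, and Λ is a linear space of dimension n−3.

Let λ be the determinant of the map from the tautological bundle to ℂ⁵/V₃. The four entries of this map are local equations of the plane. So, near any x∈Λ other than the vertex, there are local coordinates on M in which λ=z₁z₄−z₂z₃ and Λ={z₁=z₂=z₃=z₄=0}. This gives (i).

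Since X has codimension four in ℙⁿ⁺⁴, Zak's theorem on tangencies [Zak] gives dim Sing D≤3. The plane has codimension four in Gr(2,5). By Kleiman's theorem, applied to γ|_D, the scheme

$$\Lambda\cap D=\{s=F=0\}\subset\Lambda$$

avoids Sing D and is smooth of dimension n−5. For n=4 it is empty. Hence s|_Λ≠0, and F is nondegenerate on the hyperplane {s=0}⊂Λ. This gives (ii) and allows us to choose x∈Λ∩M°.

In both genera, choose a linear form ℓ such that F+sℓ is singular at x. By (ii), its Hessian is nondegenerate on T_xΛ. By (i), the Hessian of F+s(ℓ+tλ) is then nondegenerate for large t. ∎

**Lemma 6.3.** *Let F₀∈𝒱_d have a node at x∈M°. For F′∈𝒮 close to F₀, the vanishing sphere near x is nonzero in Hₙ({F′=0}).*

*Proof.* If n is even, the sphere has self-intersection ±2. This case suffices for Theorem A.

For general n, let Σ be the set of pairs (x,F₀) as in the statement. It is Zariski open in a vector bundle over the irreducible variety M°, so it is connected.

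For a small ball 𝒩 around F₀, the set 𝒩∩𝒮 is connected. By the Morse lemma with parameters, the classes of the vanishing spheres are locally constant up to sign over this set. They are also the vanishing classes of all nearby points of Σ. So the validity of the assertion is locally constant on Σ, and it suffices to prove it at one point.

We construct a form with an A₂ singularity. Choose affine-linear functions z₀,…,zₙ that are local coordinates at a point of M°. In the weighted cases, choose z₀ not involving y. For d≥3, take z₀³+z₁²+⋯+zₙ². For d=2, take z₀λ+z₁²+⋯+zₙ², where λ is a tangent linear form whose Hessian is nonzero on ∂/∂z₀. Such choices exist because M is not linear.

Adding az₀+b gives a versal deformation of this A₂ singularity, and it has nodal members. The vanishing sphere of such a node has intersection number ±1 with another sphere in the A₂ Milnor fibre. Its homology class is therefore nonzero. ∎

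*Proof of Proposition 6.1.* The set

$$\mathcal G=\{G\in\mathcal V_{d-1}:F+sG\in\mathcal S\}$$

is Zariski open and contains 0. So it is connected and dense. The varieties X_G={F+sG=0} form a smooth proper family over 𝒢, and each satisfies X_G∩{s=0}=D.

The restriction maps Hⁿ(X_G)→Hⁿ(D) thus form a morphism of local systems. Their kernels have constant dimension.

Choose G∈𝒢 close to the form G₀ of Lemma 6.2. The vanishing sphere of the node is disjoint from D, so its Poincaré dual restricts to zero on D. By Lemma 6.3 this class is nonzero. The kernel is therefore nonzero for this G, and hence also for G=0. ∎

## 7. Proofs of the theorems

*Theorem A.* The implication (a)⇒(b) is immediate, and (b)⇒(c) is Lemma 2.1.

Assume (c). Lemma 2.1 and Proposition 6.1 exclude g≤6. Proposition 5.1 excludes g=7. If g=8, Proposition 4.2 provides a plane. This proves (d).

Finally, (d)⇒(a) follows from Proposition 4.1 for g=8, Proposition 3.1 for g=9, and [PZ3, Theorem 1.1] for g=10. ∎

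*Theorem B.* Part 1 follows from Lemma 2.1 and Proposition 6.1. Parts 2 and 3 follow from Propositions 3.1, 4.1 and 5.2, together with the big cell of the adjoint fivefold of G₂. ∎
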